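\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\sfe{{\sf e}}
\newcommand\loc{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On weak uniqueness]{On weak uniqueness for time inhomogeneous It\^o's equations with asymptotically conical diffusion and Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

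\begin{abstract}
We prove unconditional weak uniqueness for nondegenerate It\^o equations with small Morrey drift if, at every point, the blow-ups of the diffusion matrix are close to dilation invariant matrices for which weak uniqueness holds. In every dimension this covers all semialgebraic diffusion matrices, and those that are piecewise continuous or piecewise VMO with respect to a polyhedral or semialgebraic partition.
\end{abstract}

\maketitle

\section{Introduction}

Krylov \cite{Kr23} extended the Stroock--Varadhan uniqueness theorem to equations whose drift lies in a mixed-norm Morrey class and whose diffusion matrix has small mean oscillation in $x$. Here we allow oscillation of any size, provided that it looks conical on small scales.

Fix $d\geq2$ and $\delta\in(0,1]$, and write $\bS_\delta$ for the symmetric $d\times d$ matrices with spectrum in $[\delta,\delta^{-1}]$. For Borel functions $a:\bR^{d+1}\to\bS_\delta$ and $b:\bR^{d+1}\to\bR^d$ consider
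\begin{equation}\label{sde}
x_s=x+\int_0^s\sqrt{2a(z_r)}\,dw_r+\int_0^sb(z_r)\,dr,\qquad z_s=(t+s,x_s),
\end{equation}
where $w$ is a $d$-dimensional Wiener process. A solution is any weak solution for which the last integral converges absolutely (a.s.). It is not required to satisfy any estimate. Put $L=\partial_t+a^{ij}D_{ij}+b^iD_i$.

Weak uniqueness can fail for $d\geq3$ even if $b=0$ (Nadirashvili \cite{Na}, Safonov \cite{Sa99}), so one wants to know which discontinuities of $a$ are harmless. Most answers come from solving $Lu=f$ in a Sobolev or Morrey--Sobolev space in which It\^o's formula is valid. This is so for continuous $a$ \cite{SV}, for $a$ measurable in one variable and VMO in the others \cite{KK}, and in the recent work on Morrey drifts \cite{Kr23,Kr24}, \cite[Chapter 5]{Kr26}. That approach meets an obstacle at the simplest corner: $W^2_p$ estimates with $p\neq2$ can fail when $a$ is constant in each quadrant of the plane \cite{DK}.

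Bass and Pardoux \cite{BP} proved weak uniqueness for time independent $a$ that is \emph{constant} on each piece of a polyhedral partition. Their proof uses exact scaling and translation invariance. Gao \cite{Ga} treated $a$ continuous in each of two half-spaces. There are also results on small or special sets of discontinuities \cite{CEF,Kr92,Sa94,Kr04} and on coefficients that are rough in two variables \cite{DKr}. We know of no earlier proof of weak uniqueness even when $b=0$, $d\geq4$, and $a=a(x)$ is smooth up to the boundary in each orthant.

Our main result, Theorem \ref{main}, reduces weak uniqueness for \eqref{sde} to weak uniqueness for the tangent cones of $a$. Its hypothesis on $a$ is imposed at each point separately. Combined with an induction on dimension, it gives weak uniqueness whenever $a$ has tangents at all points, these tangents have tangents, and so on (Theorem \ref{tame}). This settles the piecewise continuous case for polyhedral and semialgebraic partitions in every dimension, with time dependence and with critical drift.

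For an example, let $k(i,x)$ be the rank of $x^i$ among $x^1,\dots,x^d$ and consider
$$
dx^i_s=\sigma_{k(i,x_s)}(z_s)\,dw^i_s+b^i(z_s)\,ds,\qquad i=1,\dots,d.
$$
For constant $\sigma_k>0$ and bounded $b$ this system is covered by \cite{BP}. We obtain weak uniqueness for all continuous or VMO functions $\sigma_k$ bounded between two positive constants and all $b\in L_{d+2}(\bR^{d+1})$.

The idea of the proof is as follows. A limit $u$ of solutions of smoothed equations $L_nu_n=0$ is a martingale along \emph{some} solution of \eqref{sde}. We must show that it is a martingale along \emph{every} solution. The error committed within distance $\rho$ of an edge of a cone is bounded by the time spent there multiplied by a second difference quotient of $u$ at scale $\rho$. The second factor may blow up, but the product tends to zero at a rate depending only on $d$ and $\delta$ (Lemma \ref{edge}). This gain survives perturbations.

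Several ideas are borrowed. The use of Harnack's inequality on spheres around a singular point goes back to \cite{CEF,Kr92}. The perturbation argument follows Caffarelli's proof of $W^2_p$ estimates \cite{Ca}, with a Green measure in place of Lebesgue measure. The induction on cones is Federer's dimension reduction \cite{Fe}, and a polyhedral form of it appears in \cite{BP}.

Section \ref{s:main} states the results. Section \ref{s:good} deals with existence and introduces good solutions. Section \ref{s:model} treats two model problems, Section \ref{s:closed} contains the main estimate, and Section \ref{s:proofs} completes the proofs. The analytic results that we quote are collected in Section \ref{s:quoted} and are referred to as (A)--(D).

The following notation is used throughout. For $z=(t,x)$ put
$$
|z|=\max(|t|^{1/2},|x|),\qquad \Lambda_rz=(r^2t,rx),\qquad Q_r(z)=\{\zeta:|\zeta-z|<r\}.
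$$
Distances in $\bR^{d+1}$ refer to this metric. We call $Q_r(z)$ a cylinder of radius $r$, write $Q_r=Q_r(0)$, and let $2Q$ be the concentric double of $Q$. Euclidean balls centered at the origin are denoted by $B_r$. The first exit time of $z_s$ from an open set $U$ is $\tau_U$.

Fix $p_0,q_0\in(1,\infty)$ such that
$$
\frac1{\kappa_0}:=\frac d{p_0}+\frac1{q_0}<1.
$$
Set $(p,q)=(p_0,q_0)/\kappa_0$, $m=\max(p,q)$, and $\kappa_1=(1+\kappa_0)/2$. Then $d/p+1/q=1$ and $m\geq d+1$. For $\kappa\geq1$ let $\|f\|_\kappa$ be the mixed norm with exponent $\kappa p$ in $x$ and $\kappa q$ in $t$. The inner integration is in the variable with the larger exponent. Put
$$
[f]_{\kappa,Q}=\|fI_Q\|_\kappa/\|I_Q\|_\kappa .
$$
This quantity increases with $\kappa$, and $[f]_{1,Q}^m\leq\fint_Q|f|^m$.

For a cylinder $Q$ of radius $r$ define
$$
\sfe(u,Q)=r^{-2}\min_\ell\sup_Q|u-\ell|,
$$
where $\ell$ runs over affine functions of $x$, and let $\ell_Q$ be a minimizer. Then
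\begin{equation}\label{slopes}
|D\ell_Q|\leq2r^{-1}\sup_Q|u|,\qquad |D\ell_Q-D\ell_{2Q}|\leq8r\,\sfe(u,2Q).
\end{equation}
Unless stated otherwise, constants $N$ depend only on $d,\delta,p_0,q_0$ and may vary from line to line.

\section{Weak uniqueness and tangent cones}\label{s:main}

The following assumption is always in force. The constant $\hat b=\hat b(d,\delta,p_0,q_0)\in(0,1]$ is chosen small enough for Lemma \ref{basic} and (B) to hold.

\begin{assumption}\label{drift}
There is $\rho_b>0$ such that $r[b]_{\kappa_0,Q_r(z)}\leq\hat b$ for all $z$ and all $r\leq\rho_b$.
\end{assumption}

A Borel function $a_0:\bR^{d+1}\to\bS_\delta$ is a \emph{cone} if $a_0\circ\Lambda_r=a_0$ (a.e.) for each $r>0$. A cone is \emph{well posed} if weak uniqueness holds for \eqref{sde} with coefficients $(a_0,0)$ and every initial point. The distance between two cones is $\fint_{Q_1}|a_0-a_0'|$.

Let $\cT$ be the set of Borel $\bS_\delta$-valued functions that depend only on $t$, or only on $\xi\cdot x$ for some $\xi\in\bR^d$. For a set $\cK$ of cones put
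$$
\omega(z,r,\cK)=\inf_{a_0\in\cK\cup\cT}\fint_{Q_r}|a(z+\zeta)-a_0(\zeta)|\,d\zeta+r[b]_{\kappa_0,Q_r(z)}.
$$

\begin{theorem}\label{main}
To every nonempty compact set $\cK$ of well-posed cones one can assign a number $\theta(\cK)>0$, depending also on $d,\delta,p_0,q_0$, so that the following holds. Call a point $z$ \emph{regular} if
$$
\limsup_{r\downarrow0}\omega(z,r,\cK)<\theta(\cK)
$$
for some such $\cK$, which may depend on $z$. If all points are regular, then for each initial point \eqref{sde} has a solution, and all solutions have the same distribution.

These distributions depend continuously on the initial point, form a strong Markov process, and are the limits of the distributions corresponding to mollified coefficients.
\end{theorem}

\begin{remark}
If only functions of $t$ are used as $a_0$, we get a pointwise version of the unconditional uniqueness theorem of \cite{Kr23}, apart from the endpoint $d/p_0+1/q_0=1$ and the values of the constants. We do not treat the more singular drifts for which \cite{Kr23} proves conditional uniqueness. The number $\theta(\cK)$ comes from a compactness argument and is not explicit.

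When $b=0$, almost every point is regular by Lebesgue's differentiation theorem. So, by \cite{Na}, ``all points'' cannot be replaced with ``almost all points''.
\end{remark}

For a large class of coefficients the well-posedness of the cones is automatic. The \emph{tangent} of a bounded Borel function $g$ at $z$ is
$$
g_z=\lim_{r\downarrow0}g(z+\Lambda_r\,\cdot\,)\quad\text{in }L_{1,\loc},
$$
if the limit exists. A tangent is invariant under all $\Lambda_r$. Call $g$ \emph{tame} if all the iterated tangents $g_z$, $(g_z)_{z'}$, $((g_z)_{z'})_{z''},\dots$ exist, for all choices of the points. Continuous functions of finitely many tame functions are tame. Uniform limits of tame functions are tame too, because passing to a tangent does not increase the $L_\infty$ norm.

\begin{example}\label{examples}
The following functions are tame.

(i) Bounded continuous functions.

(ii) Bounded semialgebraic functions and, more generally, bounded functions definable in an o-minimal expansion of the real field. Indeed, by the monotonicity theorem \cite{vdD}, $g(z+\Lambda_r\zeta)$ has a limit as $r\downarrow0$ for each $\zeta$, and this limit is a definable function of $\zeta$.

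(iii) Indicators of $\bR\times K$, where $K\subset\bR^d$ is convex. Their tangents are of the same form.

(iv) Indicators of $\{\psi>0\}$, where $\psi\in C^1(\bR^{d+1})$ has nonzero spatial gradient on $\{\psi=0\}$. Their tangents are constants or indicators of half-spaces. Finitely many such sets may intersect in any way.
\end{example}

\begin{theorem}\label{tame}
Let $A_1,A_2$ be compact subsets of Euclidean spaces and let $\Phi:A_1\times A_2\to\bS_\delta$ be continuous. Suppose that $a=\Phi(v,g)$, where $g$ is a tame $A_2$-valued function and $v$ is a Borel $A_1$-valued function such that
\begin{equation}\label{vmo}
\lim_{r\downarrow0}\,\inf_{c\in A_1}\fint_{Q_r(z)}|v-c|=0\quad\text{for every }z.
\end{equation}
Suppose also that
\begin{equation}\label{vanish}
\lim_{r\downarrow0}r[b]_{\kappa_0,Q_r(z)}=0\quad\text{for every }z.
\end{equation}
Then the conclusions of Theorem \ref{main} hold. If $g$ has only finitely many different tangents, it suffices that the upper limit in \eqref{vanish} be less than a positive constant depending only on $\Phi,g,d,\delta,p_0,q_0$.
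\end{theorem}

Assumption \ref{drift} and \eqref{vanish} hold for bounded $b$, and for $b\in L_{d+2}(\bR^{d+1})$ with $p_0=q_0=d+2$. Taking $v=(a_1,\dots,a_n)$ and $g=(I_{U_1},\dots,I_{U_n})$ gives the following.

\begin{corollary}
Let $U_1,\dots,U_n$ be a partition of $\bR^{d+1}$ into semialgebraic sets, or into any sets with tame indicators. Let $a=a_i$ on $U_i$, where each $a_i:\bR^{d+1}\to\bS_\delta$ is continuous or has vanishing mean oscillation over cylinders. Then under \eqref{vanish} equation \eqref{sde} has a weakly unique solution for every initial point. If the $U_i$ are polyhedra, \eqref{vanish} can be dropped, provided that $\hat b$ is small enough in terms of the partition and $d,\delta,p_0,q_0$.
\end{corollary}

In three dimensions, where the counterexamples begin, one tangent at each point is enough.

\begin{theorem}\label{three}
Let $d=3$, let $a$ be independent of $t$, and let \eqref{vanish} hold. Suppose that for every $x$ the limit $\lim_{r\downarrow0}a(x+ry)$ exists for almost all $y$. Then the conclusions of Theorem \ref{main} hold.
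\end{theorem}

\section{Solvability and good solutions}\label{s:good}

We identify a solution with its distribution on the space of continuous paths, that is, with a solution of the martingale problem. Given the past up to a stopping time $\tau$, the conditional distribution of the future is (a.s.) a solution starting at $z_\tau$ \cite[Chapter 6]{SV}. We use this without further mention.

The \emph{Green measure} of a solution is $\mu(\Gamma)=E\int_0^\infty I_\Gamma(z_s)\,ds$. Note that $\mu(Q_r(z))\leq2r^2$. For Borel $f\geq0$ put
$$
G(f,Q)=\sup E\int_0^{\tau_Q}f(z_s)\,ds,\qquad G(\Gamma,Q)=G(I_\Gamma,Q),
$$
where the supremum is over all solutions starting in $Q$.

\begin{lemma}\label{basic}
Let $Q$ be a cylinder of radius $r\leq\rho_b/2$. For every solution and every Borel $f\geq0$,
\begin{gather}
G(f,Q)\leq Nr^2[f]_{1,Q},\label{krylov}\\
E\tau_{Q_r(z_0)}\geq r^2/N,\qquad E\sup_{s\leq r^2}|x_s-x_0|\leq Nr,\label{exit}\\
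\int_Qf\,d\mu\leq Nr^{-2}G(fI_Q,2Q)\,\mu(2Q)\leq N[f]_{1,Q}\,\mu(2Q).\label{green}
\end{gather}
In particular, $\mu$ is absolutely continuous.
\end{lemma}

Proof. Since $\|bI_Q\|_1^q\leq Nr$, estimate \eqref{krylov} follows from (A).

At $\tau=\tau_{Q_r(z_0)}$ either $\tau=r^2$ or $|x_\tau-x_0|=r$. Hence, by \eqref{krylov} with $f=|b|$,
$$
1\leq r^{-2}E\tau+Nr^{-1}(E\tau)^{1/2}+N\hat b.
$$
For $N\hat b\leq1/2$ this gives the first estimate in \eqref{exit}. Define
\begin{equation}\label{steps}
\tau_0=0,\qquad\tau_{j+1}=\inf\{s\geq\tau_j:|z_s-z_{\tau_j}|\geq r\}.
\end{equation}
Each step lasts at most $r^2$ and, in conditional mean, at least $r^2/N$. So the expected number of $j$ with $\tau_j<r^2$ is at most $N$. This gives the second estimate in \eqref{exit}.

Finally, let $n$ be the expected number of passages of $z_s$ from $\bar Q$ to the complement of $2Q$. Then $\int_Qf\,d\mu\leq nG(fI_Q,2Q)$, while $\mu(2Q)\geq nr^2/N$ by \eqref{exit}. This and \eqref{krylov} give \eqref{green}. \qed

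\medskip
We write $(a_n,b_n)\to(a,b)$ if all the drifts satisfy Assumption \ref{drift} with the same $\rho_b$, the $a_n$ are $\bS_\delta$-valued, $a_n\to a$ in $L_{1,\loc}$, and $[b_n-b]_{1,Q}\to0$ for all $Q$. The corresponding operators are denoted by $L_n$. Mollifications converge in this sense, by Minkowski's inequality. Therefore the next lemma also gives existence, as in \cite{Kr23}.

\begin{lemma}\label{stable}
Let $(a_n,b_n)\to(a,b)$ and $\zeta_n\to z$. Then any sequence of solutions with coefficients $(a_n,b_n)$ starting at $\zeta_n$ is tight, and its limit points are solutions with coefficients $(a,b)$ starting at $z$.
\end{lemma}

Proof. Tightness follows from \eqref{exit} and Aldous' criterion. The bound $\int_Qf\,d\mu\leq Nr^2[f]_{1,Q}$ passes to any limit point, first for continuous $f$ supported in $Q$ and then for Borel $f$. For $\phi\in C_0^\infty(\bR^{d+1})$ we have $\|L_n\phi-L\phi\|_1\to0$. Thus in the martingale problems we can replace $L\phi$ and $L_n\phi$, $n$ large, with a single continuous function, at the cost of an arbitrarily small error. Then we can pass to the limit. \qed

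\medskip
If $b=0$, a solution leaves a closed ball immediately after reaching its boundary, because its linear components are time-changed Wiener processes. In that case the exit time from a cylinder containing the initial point is (a.s.) a continuous functional of the path $z_\cdot$.

Let $\cO$ be open. A continuous function $u$ on $\cO$ is a \emph{good solution} of $Lu+f=0$ if there are smooth bounded coefficients $(a_n,b_n)\to(a,b)$ and smooth functions $u_n$ on $\cO$ such that, for all cylinders with $\bar Q\subset\cO$,
$$
\sup_Q|u_n-u|+[L_nu_n+f]_{1,Q}\to0.
$$
In that case, for affine $\ell=\ell(x)$, the function $u-\ell$ is a good solution with $f+b\cdot D\ell$ in place of $f$. By (B), if $Q_r(z)\subset\cO$ and $\rho\leq r\leq\rho_b$, then
\begin{equation}\label{holder}
\osc_{Q_\rho(z)}u\leq N(\rho/r)^\alpha\Big(\sup_{Q_r(z)}|u|+r^2[f]_{1,Q_r(z)}\Big).
\end{equation}

\begin{lemma}\label{some}
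Let $u$ be a good solution of $Lu+f=0$ in $\cO$ and let $z\in\cO$. There is a solution of \eqref{sde} starting at $z$ such that
$$
u(z)=E\Big[u(z_\tau)+\int_0^\tau f(z_s)\,ds\Big]
$$
whenever $z\in Q$, $\bar Q\subset\cO$, and $\tau\leq\tau_Q$ is a stopping time.
\end{lemma}

Proof. Take a limit point of the diffusions generated by $L_n$ and starting at $z$. For all but countably many of the slightly larger cylinders concentric with $Q$, the exit time is (a.s.) continuous under the limit distribution. Stop at one of these times, and pass to the limit in It\^o's formula for $u_n$ as in Lemma \ref{stable}. It follows that the stopped process $u(z_s)+\int_0^sf(z_r)\,dr$ is a martingale. \qed

\medskip
Now let $u$ be a good solution of $Lu=0$ in $\cO$. For a bounded open $U$ with $\bar U\subset\cO$ define the \emph{defect}
$$
\Delta(U)=\sup|Eu(z_\tau)-u(z_0)|,
$$
where the supremum is over all solutions starting in $U$ and all stopping times $\tau\leq\tau_U$. The defect increases with $U$, and $\Delta(Q_r(z))=\sup_{\rho<r}\Delta(Q_\rho(z))$. Hence $\Delta(Q_r(z))$ is lower semicontinuous in $z$. Put
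$$
S(u)=\{z\in\cO:\Delta(Q_r(z))>0\text{ for all small }r\}.
$$
This set is closed in $\cO$. We call $u$ \emph{universal} if $S(u)$ is empty.

\begin{lemma}\label{sum}
Let $U^r$ be the $r$-neighborhood of $U$. For small $r$, any solution starting in $U$, and any stopping time $\tau\leq\tau_U$,
$$
|Eu(z_\tau)-u(z_0)|\leq Nr^{-2}\int_{U^r}\Delta(Q_{2r}(z))\,\mu(dz).
$$
In particular, $\Delta(U)=0$ if $\bar U\cap S(u)=\emptyset$.
\end{lemma}

Proof. Use the times \eqref{steps}. The left-hand side is at most
$$
\sum_jEI_{\tau_j<\tau}\Delta(Q_r(z_{\tau_j}))\leq Nr^{-2}\sum_jEI_{\tau_j<\tau}\int_{\tau_j}^{\tau_{j+1}}\Delta(Q_{2r}(z_s))\,ds.
$$
Here we used \eqref{exit} and the inclusion $Q_r(z_{\tau_j})\subset Q_{2r}(z_s)$ for $\tau_j\leq s<\tau_{j+1}$. If $\bar U\cap S(u)=\emptyset$, then by compactness the integrand vanishes on $U^r$ for small $r$. \qed

\medskip
Let $(a_n,b_n)$ be the mollified coefficients, let $T\in\bR$, and let $\phi\in C_0^\infty(\bR^d)$ satisfy $|\phi|\leq1$. Let $u_n$ be the bounded solution of $L_nu_n=0$ for $t<T$ with $u_n(T,\cdot)=\phi$. By (B) a subsequence converges to a good solution $u^{T,\phi}$ in $\{t<T\}$.

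\begin{lemma}\label{reduce}
If all the functions $u^{T,\phi}$ are universal, then the conclusions of Theorem \ref{main} hold.
\end{lemma}

Proof. By \eqref{exit}, $u^{T,\phi}(t,\cdot)\to\phi$ uniformly as $t\uparrow T$. Exhaust $\{t<T\}$ by bounded open sets and apply Lemma \ref{sum}. We get $E\phi(x_{T-t})=u^{T,\phi}(t,x)$ for every solution starting at $(t,x)$. Uniqueness of the one-dimensional distributions for all initial points implies weak uniqueness and the strong Markov property \cite[Section 6.2]{SV}. The rest follows from Lemma \ref{stable}. \qed

\medskip
We also need the maximal function $\cM_\kappa f(z)=\sup_{Q\ni z}[f]_{\kappa,Q}$.

\begin{lemma}\label{maximal}
If $\kappa'>\kappa\geq1$, then $\|\cM_\kappa f\|_{\kappa'}\leq N\|f\|_{\kappa'}$, where $N$ depends also on $\kappa$ and $\kappa'$.
\end{lemma}

Proof. Let $p\geq q$; the other case is symmetric. With $M_t$ and $M_x$ denoting the Hardy--Littlewood operators in $t$ and in $x$,
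$$
(\cM_\kappa f)^{\kappa q}\leq M_t\big[(M_x|f|^{\kappa p})^{q/p}\big].
$$
Put $\lambda=\kappa'/\kappa>1$. The operator $M_t$ is bounded in $L_\lambda(\bR;L_{\lambda p/q}(\bR^d))$ by the Fefferman--Stein inequality \cite{FS}, and $M_x$ is bounded in $L_\lambda(\bR^d)$. \qed

\medskip
By the usual density argument, the lemma implies that for almost all $z$
\begin{equation}\label{lebesgue}
[a-a(z)]_{1,Q_r(z)}+[b-b(z)]_{1,Q_r(z)}\to0\quad\text{as }r\downarrow0.
\end{equation}

\section{Two model problems}\label{s:model}

The first model is an equation that is invariant under a group of translations. By a \emph{plane} we mean a set $\{0\}\times V$ or $\bR\times V$, where $V$ is a linear subspace of $\bR^d$. For a plane $\Sigma$ put $\Sigma_\rho=\{z:\dist(z,\Sigma)\leq\rho\}$. The \emph{spine} of a cone $a$ is the set of $z$ such that $a(z+\cdot)=a$ (a.e.).

\begin{lemma}\label{spine}
The spine of a cone $a$ is a plane. It contains every $z$ for which $a(z+\cdot)$ is a cone.
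\end{lemma}

Proof. The spine is a closed subgroup of $\bR^{d+1}$ invariant under all $\Lambda_r$. Together with $(t,x)$ it contains $(0,x)=\lim_nn\Lambda_{1/n}(t,x)$, and therefore $(t,0)$. Hence it is a plane. If $a(z+\cdot)$ is a cone, then for almost all $\zeta$
$$
a(z+\zeta)=a(z+\Lambda_{1/r}\zeta)=a(\Lambda_rz+\zeta).
$$
Let $r\downarrow0$ and use the continuity of translations in $L_{1,\loc}$. \qed

\medskip
Let $A=a^{ij}(y)D_{ij}$ be an operator in $\bR^k$, $1\leq k\leq d$, whose matrix is smooth and has eigenvalues in $[\delta,\delta^{-1}]$. For $\rho\leq1/4$ let $h$ solve
\begin{equation}\label{h}
Ah=0\text{ in }B_1\setminus\bar B_\rho,\qquad h=0\text{ on }\partial B_\rho,\qquad h=1\text{ on }\partial B_1.
\end{equation}
Put $\pi(\rho)=\min_{\partial B_{2\rho}}h$. Convex functions are subsolutions, so
\begin{equation}\label{hlow}
h(y)\geq|y|-\rho,\qquad\pi(\rho)\geq\rho.
\end{equation}
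The number $\pi(\rho)$ is the probability of escaping from $B_\rho$, minimized over initial points in $\partial B_{2\rho}$. The next lemma says that when escape is unlikely, solutions oscillate correspondingly little in $B_\rho$, with a power of $\rho$ to spare.

\begin{lemma}\label{gap}
There is $\gamma>0$, depending only on $d$ and $\delta$, with the following property. If $k\geq2$, $4\rho\leq r\leq1$, $v\in C(\bar B_r)$, $Av=0$ in $B_r$, and $|v|\leq1$, then
$$
\osc_{B_\rho}v\leq N(\rho/r)^\gamma\,\pi(\rho)/r.
$$
\end{lemma}

Proof. Let $v^+=\max_{\bar B_\rho}v$ and, for $\rho<s\leq r$, put
$$
K(s)=\max_{\partial B_s}\,(v-v^+)/h.
$$
By the maximum principle $K(s)\geq0$ and $v-v^+\leq K(s)h$ in $B_s\setminus B_\rho$. So $K$ is nondecreasing. By \eqref{hlow}, $K(r)\leq3/r$.

Let $2\rho\leq s\leq r/2$. The functions $h$ and $H=K(2s)h-(v-v^+)$ are nonnegative solutions in $B_{2s}\setminus\bar B_{s/2}$. By the minimum principle $v\leq v^+$ at some point of $\partial B_s$, and at that point $H\geq K(2s)h$. The sphere $\partial B_s$ is connected. Hence Harnack's inequality for $H$ and for $h$ gives $H\geq cK(2s)h$ on all of $\partial B_s$, with $c=c(d,\delta)\in(0,1)$. This means that $K(s)\leq(1-c)K(2s)$. By iteration,
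$$
K(2\rho)\leq N(\rho/r)^\gamma/r.
$$
Let $v^*=\max_{\bar B_{2\rho}}v$. Harnack's inequality for $v^*-v$ in $B_{2\rho}$, and then for $h$, gives
$$
\osc_{B_\rho}v\leq N(v^*-v^+)\leq NK(2\rho)\max_{\partial B_{2\rho}}h\leq NK(2\rho)\pi(\rho).
$$
The assertion follows. \qed

\medskip
We decrease $\gamma$, if necessary, so that it is less than the exponent $\alpha$ in (B) for $b=0$. In the next lemma $\alpha$ denotes that exponent.

\begin{lemma}\label{edge}
Let $b=0$ and let $a$ be invariant under translations by a plane $\Sigma\neq\bR^{d+1}$. Suppose that
\begin{equation}\label{U}
\text{all good solutions of $Lu=0$ in open subsets of $\Sigma^c$ are universal.}
\end{equation}
Let $(a_n,0)\to(a,0)$, where the $a_n$ are smooth and invariant under $\Sigma$. Let $u$ be the pointwise limit in $Q_{3/4}$ of smooth $u_n$ with $L_nu_n=0$ and $|u_n|\leq1$. Then for $z\in\Sigma\cap Q_{1/4}$ and $\rho\leq2^{-5}$
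\begin{equation}\label{product}
G(\Sigma_\rho,Q_1)\leq N\rho,\qquad\sfe(u,Q_\rho(z))\,G(\Sigma_\rho,Q_1)\leq N\rho^\gamma.
\end{equation}
\end{lemma}

Proof. By (B) the convergence of $u_n$ is locally uniform. If $\Sigma\subset\{t=0\}$, then $G(\Sigma_\rho,Q_1)\leq2\rho^2$ and $\sfe(u,Q_\rho(z))\leq N\rho^{\alpha-2}$, which is enough.

Otherwise, choose coordinates $x=(y,y')$ with $y\in\bR^k$, $k\geq1$, so that $\Sigma=\{y=0\}$. Then $a_n=a_n(y)$. Let $A_n$ be the part of $L_n$ containing only derivatives in $y$. Let $h_n$ and $\pi_n(\rho)$ correspond to $A_n$ as in \eqref{h}.

\emph{Step 1.} We claim that
\begin{equation}\label{excess}
\rho^2\sfe(u_n,Q_\rho(z))\leq N\rho^\gamma\pi_n(\rho).
\end{equation}
In this step we drop $n$, move $z$ to the origin, and use the equation only in $Q_{1/2}$. Differences of $u$ in $(t,y')$ are again solutions. Applying (B) to them repeatedly, as in \cite[Section 5.3]{CC}, we see that $\partial_tu$, $D^2_{y'}u$, and the $C^\alpha$ norm of $D_{y'}u$ are bounded by $N$ in $\bar Q_{1/4}$. Put $\psi(y)=u(0,y,0)$. Then in $\bar Q_{1/4}$
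\begin{equation}\label{taylor}
|u(t,y,y')-\psi(y)-y'\cdot D_{y'}u(0)|\leq N(|t|+|y'|^2+|y'||y|^\alpha).
\end{equation}

For $r\leq1/8$ let $\psi_r$ solve $A\psi_r=0$ in $B_r\subset\bR^k$, with $\psi_r=\psi$ on $\partial B_r$. Start the diffusion at $(0,y,0)$, $y\in B_r$. Let $\tau$ be the exit time of $y_s$ from $B_r$, and let $\tau'=\tau\wedge\tau_{Q_{1/4}}$. We have $E\tau+E\sup_{s\leq\tau}|y'_s|^2\leq Nr^2$, and hence $P(\tau'<\tau)\leq Nr^2$. Furthermore,
$$
\psi(y)=Eu(z_{\tau'}),\qquad Ey'_{\tau'}=0,\qquad\psi_r(y)=E\psi(y_\tau).
$$
Together with \eqref{taylor} this gives
\begin{equation}\label{almost}
|\psi-\psi_r|\leq Nr^{1+\alpha}\quad\text{in }B_r.
\end{equation}

If $k=1$, then $\psi_\rho$ is affine. So the left-hand side of \eqref{excess} is at most $N\rho^{1+\alpha}$, and \eqref{excess} follows from \eqref{hlow}.

If $k\geq2$, put $r_j=2^{-j}$, choose $J$ with $4\rho\leq r_J<8\rho$, and write in $B_\rho$
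$$
\psi=\psi_{r_3}+\sum_{j=4}^J(\psi_{r_j}-\psi_{r_{j-1}})+(\psi-\psi_{r_J}).
$$
By Lemma \ref{gap}, \eqref{almost}, and \eqref{hlow},
$$
\osc_{B_\rho}\psi\leq N\rho^\gamma\pi(\rho)\sum_{j\geq3}r_j^{\alpha-\gamma}+N\rho^{1+\alpha}\leq N\rho^\gamma\pi(\rho).
$$
This and \eqref{taylor} prove \eqref{excess}.

\emph{Step 2.} Fix $\rho$. By (B) and the standard boundary barriers, a subsequence of $h_n$ converges uniformly in the closed annulus to some $h$. Put $\pi=\min_{\partial B_{2\rho}}h\geq\rho$. By \eqref{excess}, $\sfe(u,Q_\rho(z))\leq N\rho^{\gamma-2}\pi$.

The function $h$ is a good solution in $\{\rho<|y|<1\}$, so it is universal by \eqref{U}. Thus \emph{every} solution starting at a point with $|y|=2\rho$ reaches $|y|=1$ before $|y|=\rho$ with probability at least $\pi$. Consequently, before $|y_s|$ reaches $1$, the expected number of passages from $\{|y|\leq\rho\}$ to $\{|y|=2\rho\}$ is at most $1/\pi$. Each passage has mean duration at most $N\rho^2$. Hence $G(\Sigma_\rho,Q_1)\leq N\rho^2/\pi$, and \eqref{product} follows. \qed

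\medskip
The second model is $L_0=\partial_t+a_0^{ij}D_{ij}$ with $a_0\in\cT$. In the next two lemmas $\rho_b\geq2$, $v$ is a good solution of $Lv+f=0$ in $Q_1$, $|v|\leq1$, and
$$
\varphi=(|a-a_0|+|b|+|f|)I_{Q_1}.
$$

\begin{lemma}\label{approx}
Let $h$ be the solution, given by (C), of $L_0h=0$ in $Q_{1/2}$ with boundary data $v$. For each $\varepsilon>0$ there is $\eta=\eta(\varepsilon,d,\delta,p_0,q_0)>0$ such that $[\varphi]_{1,Q_1}\leq\eta$ implies $|v-h|\leq\varepsilon$ in $Q_{2/5}$.
\end{lemma}

Proof. Let $\eta\leq1$. By \eqref{holder} and (C) there is $R\in(2/5,1/2)$, depending only on $\varepsilon,d,\delta,p_0,q_0$, such that $|v-h|\leq\varepsilon/2$ on the top and the lateral side of $Q_R$. By (C) and the inequality $2m>d+2$, the norms of $D^2h$ in $L_{2m}(Q_R)$ and of $Dh$ in $C(\bar Q_R)$ are bounded by a constant $N(\varepsilon)$. Approximating $h$ by smooth functions and using \eqref{krylov}, we see that It\^o's formula applies to $h$. Along the solution from Lemma \ref{some} it gives, in $Q_R$,
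$$
|v-h|\leq\varepsilon/2+N[f+(L-L_0)h]_{1,Q_R}\leq\varepsilon/2+N(\varepsilon)\eta^{1/(2m)}.
$$
It remains to take $\eta$ small. \qed

\begin{lemma}\label{smooth}
There are $N$ and $M_0$, depending only on $d,\delta,p_0,q_0$, with the following property. For each $M\geq M_0$ there is $\eta=\eta(M,d,\delta,p_0,q_0)>0$ such that $\|\varphi\|_{\kappa_1}\leq\eta$ implies
$$
\big|\{z\in Q_{1/4}:\sfe(v,Q_r(z))>M\text{ for some }r\leq1/4\}\big|\leq NM^{-2m}.
$$
\end{lemma}

Proof. We patch together solutions of $L_0h=0$ at the scales where $\sfe$ first exceeds $M$. For $z\in Q_{3/4}$ let
$$
\hat r(z)=\sup\{r\leq1/4:\sfe(v,Q_r(z))>M\},\qquad\sup\emptyset=0.
$$
Then $\hat r\leq M^{-1/2}$, which we may assume to be at most $1/12$. Fix $s\in(0,M^{-1/2})$ and put
$$
\rho(z)=\max\Big(s,\ \sup_{z'\in Q_{3/4}}\big(\hat r(z')-|z-z'|/2\big)\Big).
$$
This function is Lipschitz with constant $1/2$. Also, $\sfe(v,Q_r(z))\leq M$ for $z\in Q_{3/4}$ and $\rho(z)\leq r\leq1/4$.

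The Whitney construction gives points $\zeta_i\in Q_{2/3}$ and smooth functions $\chi_i\geq0$ with the following properties, where $\rho_i=\rho(\zeta_i)$. The cylinders $Q_{\rho_i/8}(\zeta_i)$ have bounded overlap and contain the supports of the $\chi_i$, the sum of the $\chi_i$ is $1$ in $Q_{2/3}$, and
$$
\rho_i|D\chi_i|+\rho_i^2(|D^2\chi_i|+|\partial_t\chi_i|)\leq N.
$$
Write $Q^i=Q_{\rho_i}(\zeta_i)$. By \eqref{slopes}, $|D\ell_{Q^i}|\leq NM$.

Let $h_i$ solve $L_0h_i=0$ in $Q_{\rho_i/2}(\zeta_i)$ with boundary data $v$, and put
$$
\varepsilon_i=\rho_i^{-2}\sup_{Q_{2\rho_i/5}(\zeta_i)}|v-h_i|.
$$
By the maximum principle $\varepsilon_i\leq2M$. Apply Lemma \ref{approx}, with $\varepsilon=1/M$, to the rescaled function $(v-\ell_{Q^i})/(M\rho_i^2)$. This gives $\eta'=\eta'(M)>0$ such that
\begin{equation}\label{goodcube}
[\varphi]_{1,Q^i}\leq\eta'\quad\text{implies}\quad\varepsilon_i\leq1.
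\end{equation}

Put $\tilde v=\sum\chi_ih_i$. For $z\in Q_{2/3}$ let $I(z)$ be the set of $i$ with $z\in Q_{\rho_i/8}(\zeta_i)$. For such $i$ we have $Q_{\rho(z)/4}(z)\subset Q_{2\rho_i/5}(\zeta_i)$. For any $j\in I(z)$, at the point $z$,
$$
L_0\tilde v=\sum_{i\in I(z)}\big[(h_i-h_j)L_0\chi_i+2a_0^{kl}D_k\chi_iD_l(h_i-h_j)\big].
$$
Hence the interior gradient estimate for $h_i-h_j$ yields
\begin{equation}\label{patch}
|L_0\tilde v(z)|+\rho^{-2}(z)|v(z)-\tilde v(z)|\leq N\max_{i\in I(z)}\varepsilon_i.
\end{equation}

Let $H=Q_1\cap\{\cM_1\varphi>c\eta'\}$, where $c=c(d,p_0,q_0)\in(0,1)$ is chosen below. By Lemma \ref{maximal}, $|H|\leq M^{-2m}$ if $\eta$ is small. The right-hand side of \eqref{patch} is at most $N+NMI_H$, and $|\tilde v|\leq1$. So by (C) the function
$$
\Psi=(|\partial_t\tilde v|+|D^2\tilde v|)I_{Q_{1/2}}
$$
has $L_{2m}$ norm at most $N$.

Take $z\in Q_{1/4}\setminus H$ with $\hat r(z)>s$. Choose $z'$ so that $r:=\hat r(z')$ satisfies $r-|z-z'|/2\geq\rho(z)/2$. Then $|z-z'|\leq2r$ and $r\leq\rho(z')\leq2r$. Consequently $Q'=Q_r(z')$ lies in $Q_{1/2}$, and $r/2\leq\rho\leq3r$ in $Q'$. If $\zeta\in Q'$ and $i\in I(\zeta)$, then $Q^i$ has radius comparable to $r$ and lies in $Q_{Nr}(z)$. Therefore $[\varphi]_{1,Q^i}\leq N\cM_1\varphi(z)\leq\eta'$ for a suitable $c$. By \eqref{goodcube} and \eqref{patch}, $|v-\tilde v|\leq Nr^2$ in $Q'$.

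Since $m>(d+2)/2$, the Sobolev--Poincar\'e inequality gives
$$
M\leq\sfe(v,Q')\leq N+\sfe(\tilde v,Q')\leq N+N\Big(\fint_{Q'}\Psi^m\Big)^{1/m}.
$$
For large $M_0$ it follows that the parabolic Hardy--Littlewood maximal function of $\Psi^m$ at $z$ is at least $M^m/N$. The set of such $z$ has measure at most $NM^{-2m}$. It remains to let $s\downarrow0$. \qed

\section{Second differences along a closed set}\label{s:closed}

Fix a nonempty compact set $\cK$ of well-posed cones. For $\theta\in(0,1/100]$ we say that a closed set $\Gamma$ satisfies $(H_\theta)$ if $\rho_b\geq1/\theta$ and
$$
\omega(z,r,\cK)\leq\theta\quad\text{for all }z\in\Gamma,\ r\leq1/\theta.
$$
This condition is preserved when a cylinder of radius at most $1$ is rescaled to $Q_1$.

\begin{lemma}\label{step}
There are $N,\nu>0$ and $M_1\geq2^{12}$, depending only on $d,\delta,p_0,q_0$, such that for each $M\geq M_1$ there is $\theta_1=\theta_1(M,\cK,d,\delta,p_0,q_0)>0$ with the following property.

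Let $\Gamma\ni0$ satisfy $(H_{\theta_1})$. Let $v$ be a good solution of $Lv+f=0$ in $Q_1$ with $|v|\leq1$ and $[f]_{\kappa_1,Q_1}\leq\theta_1$. Let $W$ be the union of the cylinders $Q_r(z)$ such that $z\in\Gamma\cap Q_{1/8}$, $r\leq1/8$, and $\sfe(v,Q_r(z))>M$. Then
$$
G(W,Q_1)\leq NM^{-1-\nu}.
$$
\end{lemma}

Proof. Put $\nu=\gamma/2$. Consider any sequence $a_n,b_n,\Gamma_n,v_n,f_n$ satisfying the hypotheses with numbers $\varepsilon_n\to0$ in place of $\theta_1$. Define $G_n$ and $W_n$ accordingly. It suffices to show that along a subsequence
\begin{equation}\label{goal}
\limsup G_n(W_n,Q_1)\leq NM^{-1-\nu},
\end{equation}
with $N$ independent of $M$, $\cK$, and the sequence.

\emph{Case 1: along a subsequence, the distance in $L_1(Q_1)$ from $a_n$ to $\cT$ tends to zero.} Each $\zeta\in W_n$ lies in $Q_{1/4}$ and satisfies $\sfe(v_n,Q_r(\zeta))>M/4$ for some $r\leq1/4$. By Lemma \ref{smooth}, $|W_n|\leq NM^{-2m}$ for large $n$. Then \eqref{krylov} gives $G_n(W_n,Q_1)\leq NM^{-2}$.

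\emph{Case 2: this distance stays away from zero.} Use $(H_{\varepsilon_n})$ with $r=\varepsilon_n^{-1/(d+3)}$. For any $\zeta_n\in\Gamma_n\cap Q_{1/8}$ we find $a'_n\in\cK\cup\cT$ such that $a_n(\zeta_n+\cdot)-a'_n\to0$ in $L_{1,\loc}$. In the present case $a'_n\in\cK$ for large $n$. Taking $\zeta_n=0$ and passing to a subsequence, we get
$$
(a_n,b_n)\to(a_0,0),\qquad a_0\in\cK.
$$
If $\zeta$ is a limit point of any other such sequence $\zeta_n$, the same reasoning shows that $a_0(\zeta+\cdot)$ is a cone. Let $\Sigma$ be the spine of $a_0$. By Lemma \ref{spine},
\begin{equation}\label{flat}
\sup\{\dist(z,\Sigma):z\in\Gamma_n\cap Q_{1/8}\}\to0.
\end{equation}
Also $\Sigma\neq\bR^{d+1}$, because $a_0$ is not constant.

By \eqref{holder} we may assume that $v_n\to v$ locally uniformly in $Q_1$. We check that Lemma \ref{edge} applies to $a_0$ and $v$. Condition \eqref{U} follows from Lemma \ref{some}, since $a_0$ is well posed. Lemmas \ref{some} and \ref{stable} show that
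$$
v(z)=Ev(z_{\tau_{Q_{3/4}}}),\qquad z\in Q_{3/4},
$$
for the unique solution with coefficients $(a_0,0)$ starting at $z$. Replace $a_0$ in the right-hand side with its mollifications, which are invariant under $\Sigma$. The resulting functions are smooth solutions of the mollified equations, are bounded by $1$, and converge to $v$ by Lemma \ref{stable} and uniqueness. Thus \eqref{product} holds for $v$ and for the functional $G_0$ corresponding to $a_0$.

Since $W_n\subset Q_{1/4}$, only initial points in $\bar Q_{1/4}$ matter in $G_n(W_n,Q_1)$. The set $\Sigma_\rho$ is closed, and $\tau_{Q_1}$ is (a.s.) continuous under the limit distributions. So Lemma \ref{stable} shows that
\begin{equation}\label{usc}
\limsup G_n(W_n,Q_1)\leq G_0(\Sigma_\rho,Q_1)\quad\text{if $W_n\subset\Sigma_\rho$ for large $n$.}
\end{equation}

Let $r_n$ be the supremum of the radii of the cylinders forming $W_n$. We may assume that $r_n\to r_\infty$, and $r_\infty\leq M^{-1/2}$ because $|v_n|\leq1$. If $r_\infty=0$, then by \eqref{flat} we can use \eqref{usc} with any $\rho>0$. The first estimate in \eqref{product} then shows that the left-hand side of \eqref{goal} is zero.

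If $r_\infty>0$, we can use \eqref{usc} with $\rho=2r_\infty$. Pass to the limit along cylinders forming $W_n$ whose radii tend to $r_\infty$. This gives $z\in\Sigma\cap\bar Q_{1/8}$ with $\sfe(v,Q_\rho(z))\geq M/4$. By \eqref{product},
$$
G_0(\Sigma_\rho,Q_1)\leq N\rho^\gamma/M\leq NM^{-1-\gamma/2},
$$
and \eqref{goal} follows. \qed

\medskip
Let $\Gamma\subset\bar Q_1$ be a nonempty compact set, and let $u$ be a good solution of $Lu=0$ in $Q_3$ with $|u|\leq1$. Let $\cQ$ be the family of cylinders of radius at most $1$ centered on $\Gamma$. Define
$$
\Theta(z)=\sup_{z\in Q\in\cQ}\sfe(u,Q),\qquad F(z)=\sup_{z\in Q\in\cQ}|D\ell_Q|\,[b]_{\kappa_1,Q}.
$$
These functions are lower semicontinuous and vanish outside $Q_2$. The next theorem defines the constant in Theorem \ref{main}.

\begin{theorem}\label{estimate}
There is $\theta(\cK)\in\{1/n:n\geq100\}$ such that, if $\Gamma$ satisfies $(H_{\theta(\cK)})$, then
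$$
\int(\Theta+F)\,d\mu<\infty
$$
for the Green measure $\mu$ of every solution of \eqref{sde}.
\end{theorem}

Proof. Let $\Gamma$ satisfy $(H_\theta)$. We keep in $\cQ$ only the cylinders of radius at least $s>0$, which makes $\Theta$ and $F$ bounded. We will obtain a bound independent of $s$, and then $s\downarrow0$ finishes the proof.

For $\lambda>0$ put
$$
\Omega_\lambda=\{\Theta>\lambda\},\qquad\varrho_\lambda(z)=\min\big(\dist(z,\Omega_\lambda^c),1/8\big).
$$
Take a Whitney covering of $\Omega_\lambda$ by cylinders $C_i=Q_{R_i/32}(\zeta_i)$, where $R_i=\varrho_\lambda(\zeta_i)$. Their doubles lie in $\Omega_\lambda$ and have bounded overlap, so
\begin{equation}\label{whitney}
\sum_i\mu(2C_i)\leq N\mu(\Omega_\lambda).
\end{equation}

\emph{Step 1.} Take $M$ and $\theta_1$ as in Lemma \ref{step}, and let $\theta\leq\theta_1$. We claim that for $\lambda\geq64$
\begin{equation}\label{lambda}
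\mu(\Theta>M\lambda)\leq N_1M^{-1-\nu}\mu(\Theta>\lambda)+\mu(F>\theta_1\lambda),
\end{equation}
where $N_1$ is independent of $M$.

First observe that
\begin{equation}\label{parent}
\sfe(u,Q)\leq\lambda\quad\text{if }Q\in\cQ\text{ contains }\bar Q_{R_i}(\zeta_i).
\end{equation}
Indeed, either $Q$ contains a point outside $\Omega_\lambda$, or its radius is at least $1/8$.

Call $Q_r(\zeta)\in\cQ$ a witness for $C_i$ if it meets $C_i$ and $\sfe(u,Q_r(\zeta))>M\lambda$. The witnesses cover $C_i\cap\Omega_{M\lambda}$. Each witness has $r\leq R_i/32$. Otherwise $Q_{34r}(\zeta)$ would contain $\bar Q_{R_i}(\zeta_i)$, and it belongs to $\cQ$ because $r<(M\lambda)^{-1/2}$. Then \eqref{parent} would give $M\leq34^2$, which is false.

Suppose that $C_i\cap\Omega_{M\lambda}$ contains a point at which $F\leq\theta_1\lambda$. Let $\zeta$ be the center of a witness, and put $R=2R_i$ and $Q=Q_R(\zeta)$. Then $Q\in\cQ$ contains $\bar Q_{R_i}(\zeta_i)$, so
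$$
\sfe(u,Q)\leq\lambda,\qquad|D\ell_Q|\,[b]_{\kappa_1,Q}\leq\theta_1\lambda.
$$
All witnesses have their centers in $Q_{R/8}(\zeta)$ and radii at most $R/8$. Apply Lemma \ref{step} to
$$
v=(\lambda R^2)^{-1}(u-\ell_Q)(\zeta+\Lambda_R\,\cdot\,),\qquad f=\lambda^{-1}D\ell_Q\cdot b(\zeta+\Lambda_R\,\cdot\,).
$$
Since $2C_i\subset Q$, we get $G(C_i\cap\Omega_{M\lambda},2C_i)\leq NM^{-1-\nu}R^2$. By \eqref{green},
$$
\mu(C_i\cap\Omega_{M\lambda})\leq NM^{-1-\nu}\mu(2C_i).
$$
For all other $i$ the set $C_i\cap\Omega_{M\lambda}$ lies in $\{F>\theta_1\lambda\}$. Now \eqref{whitney} yields \eqref{lambda}.

\emph{Step 2.} We prove an inequality of Adams type:
\begin{equation}\label{adams}
\int F\,d\mu\leq N_2\theta\Big(1+\int\Theta\,d\mu\Big).
\end{equation}
Let $\beta(z,R)$ be the supremum of $[b]_{\kappa_1,Q}$ over $Q\in\cQ$ that contain $z$ and have radius less than $2R$. Take $z\in Q=Q_r(\zeta)\in\cQ$ and put $r_j=2^jr$. By \eqref{slopes},
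$$
|D\ell_Q|\leq N+N\sum_{j\geq0:\,r_j\leq1/8}r_j\,\sfe(u,Q_{r_j}(\zeta)).
$$
If $r_j\leq1/8$ and $\sfe(u,Q_{r_j}(\zeta))>4\lambda$, then $Q_{2r_j}(\zeta)\subset\Omega_\lambda$, and hence $r\leq r_j\leq\varrho_\lambda(z)$. Write each $\sfe$ as $4\int_0^\infty I_{\sfe>4\lambda}\,d\lambda$ and sum the geometric series. This gives
\begin{equation}\label{layer}
F(z)\leq N\beta(z,1)+N\int_0^\infty\varrho_\lambda(z)\,\beta(z,\varrho_\lambda(z))\,d\lambda.
\end{equation}

Fix $\lambda$. If $\beta(z,\varrho_\lambda(z))$ does not vanish identically on $C_i$, there is $\zeta\in\Gamma$ such that all the cylinders involved lie in $Q=Q_{11R_i}(\zeta)$. So on $C_i$ this function is at most $\cM_{\kappa_1}(bI_Q)$. By \eqref{green}, Lemma \ref{maximal}, and $(H_\theta)$,
$$
\int_{C_i}\varrho_\lambda(z)\beta(z,\varrho_\lambda(z))\,\mu(dz)\leq NR_i[b]_{\kappa_0,Q}\,\mu(2C_i)\leq N\theta\mu(2C_i).
$$
Similarly $\int\beta(z,1)\,\mu(dz)\leq N\theta$. Now \eqref{whitney} and \eqref{layer} yield \eqref{adams}.

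\emph{Step 3.} Let $I=\int\Theta\,d\mu$. Integrate \eqref{lambda} in $\lambda$, and use \eqref{adams} and $\mu(Q_2)\leq8$. We get
$$
I\leq512M+N_1M^{-\nu}I+N_2M\theta_1^{-1}\theta(1+I).
$$
Choose $M$ so that $N_1M^{-\nu}\leq1/2$. This fixes $\theta_1$. Then choose $\theta=\theta(\cK)\leq\theta_1$ so that $N_2M\theta\leq\theta_1/4$. With these choices $I\leq2048M+1$, and \eqref{adams} bounds the integral of $F$. \qed

\section{Proofs of the main results}\label{s:proofs}

By Lemma \ref{reduce}, Theorem \ref{main} is a consequence of the following local statement.

\begin{theorem}\label{local}
If all points of an open set $\cO$ are regular, then every good solution of $Lu=0$ in $\cO$ is universal.
\end{theorem}

Proof. Suppose that $S=S(u)$ is not empty.

\emph{Step 1: uniformity on a portion of $S$.} The compact sets of well-posed cones form a separable space in the Hausdorff metric, and $\omega(z,r,\cK)$ is $1$-Lipschitz in $\cK$. For each $n$ choose a countable dense subfamily among the $\cK$ with $\theta(\cK)=1/n$. Arrange all the chosen sets in a sequence $\cK_j$ in which each occurs infinitely often. Then $S$ is the union of the sets
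$$
S_j=\{z\in S:\omega(z,r,\cK_j)\leq\theta(\cK_j)\text{ for all }r\leq1/j\}.
$$
They are closed in $S$, because $\omega$ is continuous in $z$. By Baire's theorem, some $S_j$ contains a neighborhood in $S$ of one of its points. Move that point to the origin, rescale, and multiply $u$ by a constant. We may then assume that $0\in S$, $Q_3\subset\cO$, $|u|\leq1$ in $Q_3$, and $\Gamma=S\cap\bar Q_1$ satisfies the hypothesis of Theorem \ref{estimate}.

\emph{Step 2: a majorant.} Let $z\in Q_{3/4}$ and $r\leq1/8$. If $\bar Q_r(z)$ does not meet $S$, then $\Delta(Q_r(z))=0$. Otherwise $Q_r(z)$ lies in some $Q\in\cQ$ of radius $2r$. Writing $u=(u-\ell_Q)+\ell_Q$ and using \eqref{krylov}, we find that in either case
\begin{equation}\label{majorant}
\Delta(Q_r(z))\leq Nr^2\big(\Theta(z)+F(z)\big).
\end{equation}

\emph{Step 3: pointwise convergence.} We claim that
\begin{equation}\label{small}
\Delta(Q_r(z))=o(r^2)
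\end{equation}
for Lebesgue almost all $z\in Q_{3/4}$ with $\Theta(z)<\infty$. This is obvious for $z\notin S$, so it suffices to consider the sets $\Gamma_K=\Gamma\cap\{\Theta\leq K\}$.

For $z\in\Gamma_K$ the functions $\ell_{Q_r(z)}$ converge along $r=2^{-j}$ to an affine function $\ell_z$. With a constant $K'$ independent of $z$ we have $|D\ell_z|\leq K'$ and $|u(\zeta)-\ell_z(\zeta)|\leq K'|\zeta-z|^2$ for $\zeta\in Q_2$. Put
\begin{align*}
u^-(t,x)&=\sup_{z=(t',x')\in\Gamma_K}\big(\ell_z(x)-K'|x-x'|^2-K'|t-t'|\big),\\
u^+(t,x)&=\inf_{z=(t',x')\in\Gamma_K}\big(\ell_z(x)+K'|x-x'|^2+K'|t-t'|\big).
\end{align*}
Then $u^-\leq u\leq u^+$ in $Q_2$, with equality on $\Gamma_K$. The functions $\mp u^\pm+K'|x|^2-K't$ are convex in $x$ and nonincreasing in $t$. By (D), $u^\pm$ have second order parabolic Taylor expansions almost everywhere. At density points of $\Gamma_K$ the two Taylor polynomials coincide. So for almost every $z\in\Gamma_K$ there is a polynomial $\Pi$ such that $u(\zeta)=\Pi(\zeta)+o(|\zeta-z|^2)$.

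Take such a point $z$ at which \eqref{lebesgue} also holds, and put $c=L\Pi(z)$. By It\^o's formula and \eqref{krylov},
$$
Eu(z_\tau)-u(z_0)=cE\tau+o(r^2),
$$
uniformly over all solutions starting in $Q_r(z)$ and all $\tau\leq\tau_{Q_r(z)}$. For the solution from Lemma \ref{some} the left-hand side is zero. By \eqref{exit} this forces $c=0$, and \eqref{small} follows.

\emph{Step 4: conclusion.} Take any solution starting in $Q_{1/2}$ and any $\tau\leq\tau_{Q_{1/2}}$. Its Green measure is absolutely continuous and, by Theorem \ref{estimate}, integrates $\Theta+F$. By \eqref{majorant}, \eqref{small}, and dominated convergence, the right-hand side in Lemma \ref{sum} with $U=Q_{1/2}$ tends to zero. Hence $\Delta(Q_{1/2})=0$, which contradicts $0\in S$. \qed

\medskip
To verify that a cone is well posed we need to remove its spine.

\begin{lemma}\label{remove}
Let $b=0$, let $a$ be a cone invariant under translations by a plane $\Sigma\neq\bR^{d+1}$, and let \eqref{U} hold. Then $a$ is well posed.
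\end{lemma}

Proof. Let $u=u^{T,\phi}$. By \eqref{U}, $S(u)\subset\Sigma$. Suppose that $S(u)$ is not empty. Dilations and translations by $\Sigma$ do not change $a$, so we may assume that $0\in S(u)$ and $T>1$. Mollifications of $a$ are invariant under $\Sigma$, and therefore Lemma \ref{edge} applies to $u$.

For $z\in Q_{1/8}$ and small $r$ we have $\Delta(Q_{2r}(z))=0$ unless $z\in\Sigma_{2r}$. In the latter case
$$
\Delta(Q_{2r}(z))\leq32r^2\sup_{\zeta\in\Sigma\cap Q_{1/4}}\sfe(u,Q_{4r}(\zeta)).
$$
By \eqref{green}, $\mu(\Sigma_{2r}\cap Q_{1/8})\leq NG(\Sigma_{4r},Q_1)$ for every solution. Lemma \ref{sum} and \eqref{product} now give $\Delta(Q_{1/16})\leq Nr^\gamma$ for all small $r$. This contradicts $0\in S(u)$. So $u$ is universal, and Lemma \ref{reduce} applies. \qed

\medskip
\textbf{Proof of Theorem \ref{tame}.} We first show that every tame cone $a$ is well posed, by downward induction on the dimension of its spine $\Sigma$. If $\Sigma=\bR^{d+1}$, then $a$ is constant (a.e.) and there is nothing to prove.

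Otherwise let $z=(t,x)\notin\Sigma$. The tangent $a_z$ is a tame cone invariant under $\Sigma$. We claim that its spine is strictly larger than $\Sigma$. For $\lambda>0$ and almost all $\zeta$,
$$
a(z+\Lambda_r\zeta)=a\big(z+\Lambda_r(\Lambda_\lambda\zeta+\xi)\big),\qquad\xi=\Big(\frac{(\lambda^2-1)t}{r^2},\frac{(\lambda-1)x}r\Big).
$$
If $(t,0)\notin\Sigma$, take $\lambda=1+r^2$ and let $r\downarrow0$. This shows that $(2t,0)$ belongs to the spine of $a_z$. If $(t,0)\in\Sigma$, then $(0,x)\notin\Sigma$ and $a_z=a_{(0,x)}$. In that case we may assume $t=0$, and the choice $\lambda=1+r$ shows that $(0,x)$ belongs to the spine of $a_z$. This proves the claim.

By the induction hypothesis $a_z$ is well posed. So, for the coefficients $(a,0)$, every $z\notin\Sigma$ is regular, with $\cK=\{a_z\}$. Theorem \ref{local} gives \eqref{U}, and Lemma \ref{remove} completes the induction.

Now let $a=\Phi(v,g)$. For each $z$,
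$$
\cK_z=\{\Phi(c,g_z):c\in A_1\}
$$
is a compact set of tame cones, which are well posed by the above. By \eqref{vmo}, \eqref{vanish}, and the uniform continuity of $\Phi$, we have $\omega(z,r,\cK_z)\to0$. Thus Theorem \ref{main} applies. If there are only finitely many $g_z$, then $\cK=\bigcup_z\cK_z$ is compact, and it is enough that the upper limit in \eqref{vanish} be less than $\theta(\cK)$. \qed

\medskip
\textbf{Proof of Theorem \ref{three}.} At every point $a$ has a tangent, and this tangent is a time independent cone. By Theorem \ref{main} it suffices to show that, for $d=3$, every time independent cone $a$ is well posed. We use Lemma \ref{remove} with $\Sigma=\bR\times\{0\}$. By Lemma \ref{some}, condition \eqref{U} follows once we know that solutions are weakly unique up to the exit from a small neighborhood of any $x\neq0$.

We may assume that $x^3>0$. In the coordinates $\xi=(x^1/x^3,x^2/x^3)$ and $\eta=\ln x^3$, the operator $(x^3)^2a^{ij}D_{ij}$ is locally uniformly elliptic and has locally bounded coefficients depending only on $\xi$. Stopping, a random time change, and Girsanov's theorem \cite[Chapter 6]{SV} reduce the question to weak uniqueness for a uniformly nondegenerate equation in $\bR^3$, without drift, whose matrix depends only on $\xi$.

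For such an equation $\xi_s$ solves a time homogeneous martingale problem in the plane. That problem has a unique solution for any bounded, Borel, uniformly nondegenerate matrix \cite{Kr69}. Furthermore,
$$
d\eta_s=c(\xi_s)\cdot d\xi_s+\sigma(\xi_s)\,d\tilde w_s,
$$
where $c$ and $\sigma$ are determined by the matrix and $\tilde w$ is a Wiener process orthogonal to $\xi$. Multiply the probability measure by the stochastic exponential of $\int\phi(s)\,d\tilde w_s$, where $\phi$ is a nonrandom step function. Under the new measure $\xi$ solves the same martingale problem, so its distribution does not change. Hence $\xi$ and $\tilde w$ are independent, and the distribution of $(\xi,\eta)$ is determined. \qed

\section{Results quoted from the literature}\label{s:quoted}

\textbf{(A)} \emph{The Aleksandrov estimate with mixed norms} (\cite[Theorem 4.2]{Kr20}, \cite[Section 1.1]{Kr26}). For any solution of \eqref{sde} starting in a cylinder $Q$ of radius $r$ and any Borel $f\geq0$,
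$$
E\int_0^{\tau_Q}f(z_s)\,ds\leq N\big(r+\|bI_Q\|_1^q\big)^{d/p}\|fI_Q\|_1.
$$

\textbf{(B)} \emph{The H\"older estimate} (\cite{KS} for $b=0$, \cite[Chapters 3 and 4]{Kr26} for Morrey drift). There are $\hat b>0$, $\alpha\in(0,1)$, and $N$, depending only on $d,\delta,p_0,q_0$, with the following property. If $a$ and $b$ are smooth and bounded, Assumption \ref{drift} holds, $\rho\leq r\leq\rho_b$, and $u$ is smooth in $Q_r(z)$, then
$$
\osc_{Q_\rho(z)}u\leq N(\rho/r)^\alpha\Big(\sup_{Q_r(z)}|u|+r^2[Lu]_{1,Q_r(z)}\Big).
$$
The general case follows from the case $Lu=0$ and (A) by the usual iteration. For $b=0$ the exponent depends only on $d$ and $\delta$. We also use Harnack's inequality \cite{KS}: a nonnegative solution of $a^{ij}D_{ij}v=0$ in $B_{2r}$ satisfies $\sup_{B_r}v\leq N(d,\delta)\inf_{B_r}v$.

\medskip
\textbf{(C)} \emph{Coefficients depending on one variable} (\cite{Kr08} for functions of $t$, \cite{KK} for functions of $\xi\cdot x$). If $a_0\in\cT$, $L_0=\partial_t+a_0^{ij}D_{ij}$, $r<R$, and $u\in W^{1,2}_{2m}(Q_R)$, then
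$$
\|u\|_{W^{1,2}_{2m}(Q_r)}\leq N(d,\delta,m,r,R)\big(\|L_0u\|_{L_{2m}(Q_R)}+\|u\|_{L_{2m}(Q_R)}\big).
$$
Together with mollification of $a_0$, the usual barriers, and the Aleksandrov maximum principle, this gives the following. For continuous data on the top and the lateral side of a cylinder $Q$, there is a unique $h\in C(\bar Q)\cap W^{1,2}_{2m,\loc}(Q)$ that takes these values and satisfies $L_0h=0$. It obeys the maximum principle. Its modulus of continuity at that part of the boundary is controlled by $d$, $\delta$, $Q$, and the bound and the modulus of continuity of the data.

\medskip
\textbf{(D)} \emph{The parabolic Aleksandrov differentiability theorem} \cite[Appendix 2]{Kr87}. Let $u(t,x)$ be continuous, convex in $x$, and monotone in $t$. Then for almost every $z$ there is a polynomial $\Pi$, equal to a multiple of $t$ plus a polynomial of degree at most two in $x$, such that $u(\zeta)=\Pi(\zeta)+o(|\zeta-z|^2)$.

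\end{document}
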